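# A short proof of the Dirichlet–regularity duality for the biharmonic equation on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kilty and Shen proved that, on any bounded Lipschitz domain, the $L^q$ Dirichlet problem for $\Delta^2$ is uniquely solvable if and only if the $L^p$ regularity problem is, where $1/p+1/q=1$. We give a short proof that uses no square functions, no previously known solvability result and no approximating domains. The main estimate comes from one explicit divergence-free vector field. Solutions are then obtained from the Hahn–Banach theorem.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outer unit normal $n$ and surface measure $\sigma$. Functions are real valued, $\|\cdot\|_r$ is the norm of $L^r(\partial\Omega)$, and constants may depend on $\Omega$ and the exponents. A repeated index $i$ is summed. Put
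$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \gamma(Q)=\{x\in\Omega:|x-Q|<A\delta(x)\},\qquad w^*(Q)=\sup_{\gamma(Q)}|w|,$$
where $A$ is large. As usual, the problems below do not change if one changes the aperture or truncates the cones.

Let $\tau_{ij}=n_iD_j-n_jD_i$ denote the tangential derivatives. For $k=1,2$ write
$$N_ku=\sum_{j=0}^k(\nabla^ju)^*,\qquad J_1g=(g,\nabla g)|_{\partial\Omega},\qquad J_2g=\big(g,\nabla g,(\tau_{ij}\nabla g)_{i,j}\big)|_{\partial\Omega}.$$
For $1<r<\infty$, let $WA^{k,r}$ be the closure in $L^r(\partial\Omega)$ of the arrays $(D^\alpha g)_{|\alpha|\le k}$ with $g\in C_c^\infty(\mathbb R^d)$. The map $J_k$ extends to $WA^{k,r}$ by continuity.

A *solution of the problem $P(k,r)$* with datum $\dot g=(g_\alpha)\in WA^{k,r}$ is a biharmonic function $u$ in $\Omega$ such that $(\nabla^ku)^*\in L^r$ and $D^\alpha u\to g_\alpha$ nontangentially a.e. for $|\alpha|\le1$. We say that

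* *existence* holds if every datum has a solution such that $\|N_ku\|_r\le C\|J_k\dot g\|_r$ and $\nabla^ku$ has nontangential limits a.e.;
* *uniqueness* holds if the only solution with datum $0$ is $0$.

The problem is *uniquely solvable* if both hold. The Dirichlet problem $(D)_q$ is $P(1,q)$, and the regularity problem $(R)_p$ is $P(2,p)$.

**Theorem 1** (Kilty–Shen [KS1, Theorem 1.1]). *Let $1<p<\infty$ and $1/p+1/q=1$. Then $(D)_q$ is uniquely solvable in $\Omega$ if and only if $(R)_p$ is uniquely solvable in $\Omega$.*

In Section 6 we also recover their equivalent bilinear estimate [KS1, Theorem 1.2].

### Earlier work and what is new

The duality goes back to Verchota's work on the Laplace and polyharmonic equations [V1, V2]. Kilty and Shen proved it on each individual Lipschitz domain, for second order systems in [KS2] and for $\Delta^2$ in [KS1]. The later duality theorems [HKMP, MT] concern second order operators. The recent polyharmonic theory [AMMM] assumes that the normal is small in BMO. I know of no proof of Theorem 1 simpler than the original.

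Besides singular integrals on Lipschitz surfaces, the original proof uses:

* both directions of the Pipher–Verchota area integral theorem [PV], and a pointwise comparison of square functions;
* the solvability of $(R)_2$ for $\Delta^2$, and of the regularity problem for $\Delta$;
* a Fatou theorem for third derivatives, and limits over smooth approximating domains;
* one localization argument for each direction, based on volume potentials and Hardy's inequality.

The proof below uses none of these, and it treats the two directions together. It rests on two simplifications.

1. The main estimate is needed only for biharmonic functions that are *smooth up to the boundary*. Testing it on fundamental solutions with exterior poles produces the solution of the dual problem.
2. For such functions, the estimate follows for all exponents from the divergence theorem on a sawtooth region and the sharp maximal inequality. It holds on every Lipschitz domain, with no solvability hypothesis, so a partition of unity localizes it.

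Several ingredients are borrowed ideas, and all of these are proved here. Vertical primitives and the integrations by parts at the end of Section 3 come from [V1, V2, KS1]. Our vector field is a pointwise form of the Rellich-type $L^2$ argument of Dahlberg, Kenig and Verchota [DKV]. Its use on a sawtooth is modelled on Koosis's proof of the Burkholder–Gundy–Silverstein theorem (see [K]). The uniqueness argument is that of [KS1, §3].

### Results used without proof

Apart from elementary facts, such as interior derivative estimates, we use two standard tools. In both, $1<r<\infty$.

**(T1) Singular integrals** ([CMM]; see [HMT, §§3.2, 3.4]). Let $K\in C^\infty(\mathbb R^d\setminus\{0\})$ be odd and homogeneous of degree $1-d$, and let $b\in L^r(\partial\Omega)$. On each side of $\partial\Omega$, the function $\int_{\partial\Omega}K(x-y)b(y)\,d\sigma(y)$ has nontangential limits a.e., and its nontangential maximal function has $L^r$ norm at most $C\|b\|_r$.

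**(T2) Maximal inequalities** ([FS]; see [GM, Ch. 6] for the local form). The Hardy–Littlewood operator $M$ is bounded on $L^r$. On a cube $I_0$,
$$\|F\|_{L^r(I_0)}\le C\big(\|F^\#\|_{L^r(I_0)}+\|F\|_{L^1(I_0)}\big),\qquad F^\#(z)=\sup_{z\in I\subset I_0}\ \inf_c\frac1{|I|}\int_I|F-c|,$$
where $I$ ranges over subcubes of $I_0$.

## 2. Reduction to three propositions

Fix $k\in\{1,2\}$ and $1<r<\infty$, and put $k'=3-k$ and $r'=r/(r-1)$. Let
$$\mathcal B=\{u\in C_c^\infty(\mathbb R^d):\Delta^2u=0\text{ in }\Omega\}.$$

**Proposition A.** *For all $u\in\mathcal B$ and $g\in C_c^\infty(\mathbb R^d)$,*
$$\Big|\int_\Omega\Delta u\,\Delta g\Big|\le C\|N_ku\|_r\|J_{k'}g\|_{r'}.$$

**Proposition B.** *Existence holds for $P(k',r')$ provided that*
$$\Big|\int_\Omega\Delta u\,\Delta g\Big|\le C\|J_ku\|_r\|J_{k'}g\|_{r'}\qquad\text{for all }u\in\mathcal B,\ g\in C_c^\infty(\mathbb R^d).\tag{1}$$

**Proposition C.** *Existence for $P(k,r)$ implies uniqueness for $P(k',r')$.*

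*Proof of Theorem 1.* Suppose that $P(k,r)$ is uniquely solvable. Each $u\in\mathcal B$ is then the solution with its own datum, so $\|N_ku\|_r\le C\|J_ku\|_r$. Proposition A gives (1). By Propositions B and C, $P(k',r')$ is uniquely solvable. Apply this with $(k,r)=(1,q)$ and with $(k,r)=(2,p)$. ∎

## 3. Proof of Proposition A

### Coordinates

Near a given boundary point, choose coordinates $x=(x',x_d)$ in which $\Omega$ is $\{x_d>\eta(x')\}$, where $\eta(0)=0$ and $|\nabla\eta|\le L$. Let $I_0\subset\mathbb R^{d-1}$ be a small closed cube centred at $0$. Put $\rho_0=\operatorname{diam}(2I_0)$, $T=(L+1)\rho_0$ and $t=t(x)=x_d-\eta(x')$. Define a cylinder and its cones by
$$Z=\{x:x'\in2I_0,\ \eta(x')<x_d\le T\},\qquad Z_z=\{x\in Z:|x'-z|\le t\}\quad(z\in2I_0).$$
On the *lid* $4I_0\times\{T\}$ we have $t\ge\rho_0$. Take $I_0$ so small that $Z$ and the lid lie in $\Omega$, and $\delta\le t\le(L+1)\delta$ on both.

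Fix finitely many of the *boxes* $(\operatorname{int}I_0)\times(-T,T)$ that cover $\partial\Omega$. Let $Q_z=(z,\eta(z))$. Since $A$ is large, $B(x,\delta(x)/2)\subset\gamma(Q_z)$ whenever $x$ lies in $Z_z$ or in the lid. At such points, interior estimates for a biharmonic function $u$ give
$$|\nabla^ju(x)|\le C_j\,t^{k-j}\,(\nabla^ku)^*(Q_z),\qquad j\ge k.\tag{2}$$

We shall use the Rellich vector field
$$R(f,g)=D_df\,\nabla g+D_dg\,\nabla f-(\nabla f\cdot\nabla g)\,e_d.$$
It satisfies $|R(f,g)|\le3|\nabla f||\nabla g|$ and
$$\operatorname{div}R(f,g)=D_df\,\Delta g+D_dg\,\Delta f.\tag{3}$$

### The key lemma

**Lemma 2.** *Let $a,h\in C^\infty(\overline Z)$ satisfy $\Delta h=0$ and $\Delta a=D_d^2h$. Let $m\in L^r(2I_0)$, and suppose that*
$$|\nabla a|+t\,|\nabla^2h|\le m(z)\quad\text{on }Z_z,\text{ for every }z\in2I_0.$$
*Then $F(z)=\nabla h(Q_z)$ satisfies*
$$\|F\|_{L^r(I_0)}\le C\big(\|m\|_{L^r(2I_0)}+|\nabla h(0,T)|\big).$$

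*Proof.* By adding a small constant, we may assume $m>0$. Fix a cube $I\subset I_0$ and let $\rho=\operatorname{diam}(2I)$. Let $c$ be the value of $\nabla h$ at the point with $t=\rho$ above the centre of $I$. We shall prove that
$$\int_I|F-c|\le C\int_{2I}m.\tag{4}$$
In doing so we may assume $c=0$, because subtracting $c\cdot x$ from $h$ preserves the hypotheses.

*Step 1: a divergence-free field.* Let $\kappa=L+2$ and
$$V=2\kappa^2\big[(D_dh)^2e_d-2R(a,h)\big]-R(h,h).$$
By (3) and the equations for $a$ and $h$, we have $\operatorname{div}V=0$. If $\nu\in\mathbb R^d$ has $\nu_d=1$ and $|\nu|\le\kappa$, then
$$-R(h,h)\cdot\nu=|\nabla h|^2-2D_dh\,(\nu\cdot\nabla h)\ge\tfrac12|\nabla h|^2-2\kappa^2(D_dh)^2.$$
The first term of $V$ cancels the negative term. Hence
$$V\cdot\nu\ge\tfrac14|\nabla h|^2-C|\nabla a|^2,\qquad |V|\le C\big(|\nabla h|^2+|\nabla a|^2\big).\tag{5}$$

*Step 2: a sawtooth.* Let $\lambda>0$ be such that $G=\{z\in I:m(z)\le\lambda\}$ is nonempty. Put
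$$\mu=\min(m,\lambda),\qquad\psi=\operatorname{dist}(\cdot,G),\qquad U=\{x:x'\in2I,\ \psi(x')<t\le\rho\}.$$
Then $\psi<\rho$ on $2I$, and $U\subset Z$. Every $x\in U$ lies both in $Z_{x'}$ and in $Z_z$ for some $z\in G$. Therefore
$$|\nabla a|+t\,|\nabla^2h|\le\mu(x')\quad\text{on }U.$$

The top $\{t=\rho\}$ of $U$ lies in $Z_z$ for every $z\in2I$, and $\nabla h$ vanishes at its centre. So $|\nabla h|\le C\inf_{2I}m\le C\mu(x')$ on the top. Integrating $\nabla^2h$ down vertical segments gives
$$|\nabla h|\le C\mu(x')\big(1+\log(\rho/t)\big)\quad\text{on }U.$$

Choose a smooth $\theta$ with $1_I\le\theta\le1_{2I}$ and $|\nabla\theta|\le C/\rho$. The Lipschitz function $\varphi=\theta(x')(1-t/\rho)$ vanishes on the top and sides of $U$, and $|\nabla\varphi|\le C/\rho$. With $\nu=(-\nabla(\eta+\psi),1)$, the divergence theorem yields
$$\int_{2I}(\varphi\,V\cdot\nu)\big|_{t=\psi(x')}\,dx'=-\int_U\nabla\varphi\cdot V\le C\int_{2I}\mu^2\,dx'\int_0^\rho\Big(1+\log\frac\rho t\Big)^2\frac{dt}\rho\le C\int_{2I}\mu^2.$$
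On the bottom of $U$ we have $|\nu|\le\kappa$, $0\le\varphi\le1$ and $|\nabla a|\le\mu$. Over $G$ the bottom lies on $\partial\Omega$, and $\varphi=1$ there. Thus (5) gives
$$\int_{I\cap\{m\le\lambda\}}|F|^2\le C\int_{2I}\min(m,\lambda)^2.\tag{6}$$
This holds trivially when $G$ is empty.

*Step 3: conclusion.* Integrate (6) against $\lambda^{-2}d\lambda$ over $(0,\infty)$. The result is
$$\int_I\frac{|F|^2}m\le2C\int_{2I}m,$$
and (4) follows by the Cauchy–Schwarz inequality.

Now return to the original $h$. By (4), $F^\#\le CM(m1_{2I_0})$ on $I_0$. For $I=I_0$ we have $c=\nabla h(0,\rho_0)$. The segment from $(0,\rho_0)$ to $(0,T)$ lies in every $Z_z$, so $|c|\le|\nabla h(0,T)|+C\inf m$. Hence (4) also bounds $\|F\|_{L^1(I_0)}$, and (T2) completes the proof. ∎

### A harmonic second primitive

Let $u\in\mathcal B$ and $w=\Delta u$. On $\overline Z$ define
$$h(x)=\alpha(x')+(x_d-T)\beta(x')+\int_{x_d}^T(s-x_d)\,w(x',s)\,ds.$$
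Here $\alpha$ and $\beta$ solve
$$\Delta_{x'}\alpha=-w(\cdot,T),\qquad\Delta_{x'}\beta=-D_dw(\cdot,T)\qquad\text{on }2I_0.$$
To obtain them, multiply the right sides by a fixed cutoff supported in $4I_0$ and equal to $1$ on $2I_0$, and take Newtonian potentials in $\mathbb R^{d-1}$. By (2) on the lid,
$$\|\alpha\|_{C^3(2I_0)}+\|\beta\|_{C^3(2I_0)}+|\nabla^kh(0,T)|\le C\inf_{z\in2I_0}N_ku(Q_z).\tag{7}$$

We have $D_d^2h=\Delta u$, so $D_d^2\Delta h=0$ in $Z$. The choice of $\alpha$ and $\beta$ makes $\Delta h$ and $D_d\Delta h$ vanish at $x_d=T$. Hence $h$ is harmonic in $Z$.

Every derivative of order $k+1$ of the integral in the definition of $h$ is bounded by
$$|\nabla^{k-1}w(x)|+\int_{x_d}^T|\nabla^kw(x',s)|\,ds+\int_{x_d}^T(s-x_d)\,|\nabla^{k+1}w(x',s)|\,ds.$$
On $Z_z$, (2) bounds these three derivatives of $w$ by $CN_ku(Q_z)$ times $t^{-1}$, $t^{-2}$ and $t^{-3}$ respectively. Together with (7), this gives
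$$|\nabla^ku|+t\,|\nabla^{k+1}h|\le CN_ku(Q_z)\quad\text{on }Z_z.$$
So Lemma 2 applies to the pair $(D_d^{k-1}u,\,D_d^{k-1}h)$ with $m(z)=CN_ku(Q_z)$. Writing $\Sigma=\{Q_z:z\in I_0\}$ and using (7), we obtain
$$\|\nabla D_d^{k-1}h\|_{L^r(\Sigma)}\le C\|N_ku\|_r.\tag{8}$$

### Integration by parts

If $g$ vanishes near $\partial\Omega$, then $\int_\Omega\Delta u\,\Delta g=0$. Also $|J_{k'}(\zeta g)|\le C_\zeta|J_{k'}g|$ for smooth $\zeta$. By a partition of unity, we may therefore assume that $g$ is supported in one box.

*Case $k=2$.* By (3), $\Delta u\,\Delta g=\operatorname{div}R(D_dh,g)$. Hence
$$\Big|\int_\Omega\Delta u\,\Delta g\Big|\le3\int_\Sigma|\nabla D_dh|\,|\nabla g|\,d\sigma.$$

*Case $k=1$.* By (3), $\Delta u\,\Delta g=\operatorname{div}\big(D_dh\,\Delta g\,e_d-R(h,D_dg)\big)$. The normal component of this field is
$$D_dh\,(n_dD_i-n_iD_d)D_ig+D_ih\,(n_dD_i-n_iD_d)D_dg.$$
Only tangential derivatives of $\nabla g$ occur. Hence
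$$\Big|\int_\Omega\Delta u\,\Delta g\Big|\le C\int_\Sigma|\nabla h|\,|J_2g|\,d\sigma.$$

In both cases, Hölder's inequality and (8) prove Proposition A. ∎

## 4. Proof of Proposition B

Let $\Gamma$ be the standard radial fundamental solution of $\Delta^2$, and let $E=\Delta\Gamma$. Write $\Gamma^x(y)=\Gamma(x-y)$ and $E^x(y)=E(x-y)$.

For every $d\ge2$, the third derivatives of $\Gamma$ are kernels as in (T1). The derivatives of order at most two are $O(|x|^{3/2-d})$ near $0$, so they are weakly singular on $\partial\Omega$. If $y\in\partial\Omega$ and $|x-Q|<A\delta(x)$, then $|Q-y|\le(A+1)|x-y|$. By Schur's test, potentials with these weakly singular kernels therefore satisfy the maximal bound of (T1) in $\Omega$. By dominated convergence they also have *no jump*: their nontangential limits from the two sides exist and agree a.e.

### The construction

Let $g\in C_c^\infty(\mathbb R^d)$. By (1), the map $J_ku\mapsto\int_\Omega\Delta u\,\Delta g$ is a well-defined bounded functional on the subspace $J_k\mathcal B$ of vector-valued $L^r(\partial\Omega)$. The Hahn–Banach theorem gives a vector-valued $b\in L^{r'}(\partial\Omega)$ with
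$$\|b\|_{r'}\le C\|J_{k'}g\|_{r'},\qquad\int_{\partial\Omega}b\cdot J_ku\,d\sigma=\int_\Omega\Delta u\,\Delta g\quad\text{for all }u\in\mathcal B.\tag{9}$$
Define
$$W(x)=\int_{\partial\Omega}b\cdot J_k\Gamma^x\,d\sigma,\qquad\Pi(x)=\int_\Omega E^x\,\Delta g\,dy,\qquad v=g-\Pi+W.\tag{10}$$
In $\Omega$, the function $g-\Pi$ is harmonic and $W$ is biharmonic. So $v$ is biharmonic. We show that it is the required solution.

### Boundary values

If $x\notin\overline\Omega$, then $\Gamma^x$ agrees near $\overline\Omega$ with an element of $\mathcal B$. Thus (9) gives
$$W=\Pi\quad\text{outside }\overline\Omega.\tag{11}$$

Next, $W$ and $\nabla W$ have no jump. The only terms that are not weakly singular occur in $\nabla W$ when $k=2$. They have the form
$$\int_{\partial\Omega}b_0\,\tau_{ij}D^\alpha\Gamma^x\,d\sigma,\qquad|\alpha|=2,\quad b_0\in L^{r'}.$$
If $b_0$ is the restriction of a smooth function, we can move $\tau_{ij}$ onto $b_0$, because $\int_{\partial\Omega}\tau_{ij}\phi\,d\sigma=0$ for smooth $\phi$. The kernel is then weakly singular, so there is no jump. Such $b_0$ are dense in $L^{r'}$, and by (T1) the jump is a bounded operator on $L^{r'}$. Hence the jump is always zero.

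Since $\Delta g$ is bounded, $\Pi\in C^1(\mathbb R^d)$. By (11), the interior limits of $W-\Pi$ and $\nabla(W-\Pi)$ therefore vanish a.e. That is, $v\to g$ and $\nabla v\to\nabla g$ nontangentially a.e.

### Estimates

The derivatives of $W$ of order at most $k'$ involve at most $k+k'=3$ derivatives of $\Gamma$. They therefore have nontangential limits, and $\|N_{k'}W\|_{r'}\le C\|b\|_{r'}$.

It remains to treat $Hg:=g-\Pi$. Let
$$S\phi(x)=\int_{\partial\Omega}E^x\phi\,d\sigma,\qquad\mathcal D\phi(x)=\int_{\partial\Omega}\partial_nE^x\,\phi\,d\sigma$$
be the harmonic layer potentials. For smooth $g$ and $\phi$ we have, in $\Omega$,
$$\begin{aligned}
Hg&=\mathcal Dg-S(\partial_ng),\\
D_jHg&=H(D_jg)+S(n_j\Delta g)=\mathcal D(D_jg)-S(\tau_{ij}D_ig),\\
D_j\mathcal D\phi&=-D_iS(\tau_{ij}\phi).
\end{aligned}$$
The first line is Green's formula. The second follows by integrating by parts in $D_j\Pi$ and using the first. The third follows from $\partial_nD_jE^x=\tau_{ij}D_iE^x$ by moving $\tau_{ij}$ onto $\phi$.

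These formulas write each derivative of $Hg$ of order at most $k'$ as a sum of potentials with kernel $E$ or $\nabla E$, whose densities are bounded by $C|J_{k'}g|$. Consequently the derivatives of $v$ of order at most $k'$ have nontangential limits a.e., and
$$\|N_{k'}v\|_{r'}\le C\|J_{k'}g\|_{r'}.$$

### General data

Let $\dot g\in WA^{k',r'}$. If $J_{k'}\dot g=0$, take $v=0$. Otherwise, telescope a rapidly convergent approximating sequence. This writes $\dot g$ as the sum of the arrays of functions $g_j\in C_c^\infty(\mathbb R^d)$ with $\sum_j\|J_{k'}g_j\|_{r'}\le2\|J_{k'}\dot g\|_{r'}$.

The corresponding solutions satisfy $\|\sum_jN_{k'}v_j\|_{r'}\le C\|J_{k'}\dot g\|_{r'}$. So $v=\sum_jv_j$ converges uniformly on a.e. cone $\gamma(Q)$, together with its derivatives of order at most $k'$. These open cones cover $\Omega$. Thus $v$ is biharmonic and has the required limits and estimate. ∎

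## 5. Proof of Proposition C

Let $u_1,u_2\in C^\infty(\Omega)$ be biharmonic outside a compact subset of $\Omega$. Suppose that $(\nabla u_1)^*\in L^q$ and $(\nabla^2u_2)^*\in L^p$, where $1/p+1/q=1$. Suppose also that both functions and their gradients tend to $0$ nontangentially a.e. We claim that
$$\int_\Omega u_2\,\Delta^2u_1=\int_\Omega u_1\,\Delta^2u_2.\tag{12}$$

Choose $\chi_\varepsilon\in C_c^\infty(\Omega)$ equal to $0$ where $\delta\le\varepsilon$ and to $1$ where $\delta\ge2\varepsilon$, with $|\nabla^j\chi_\varepsilon|\le C_j\varepsilon^{-j}$. For small $\varepsilon$, the difference of the two sides of (12) equals
$$\int_\Omega u_1\big(\Delta^2(\chi_\varepsilon u_2)-\chi_\varepsilon\Delta^2u_2\big).$$
Its absolute value is at most
$$C\sum_{j=0}^3\varepsilon^{j-4}\int_{\{\varepsilon\le\delta\le2\varepsilon\}}|u_1|\,|\nabla^ju_2|.\tag{13}$$

The boxes of Section 3 cover this layer. In a box, write a point of the layer as $x=Q+te_d$, so that $\varepsilon\le t\le C\varepsilon$. Put $\omega_\varepsilon(Q)=\sup_{0<s\le C\varepsilon}|\nabla u_1(Q+se_d)|$. For a.e. $Q$,
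$$|u_1(x)|\le C\varepsilon\,\omega_\varepsilon(Q),\qquad|\nabla^ju_2(x)|\le C\varepsilon^{2-j}(\nabla^2u_2)^*(Q)\quad(0\le j\le3).\tag{14}$$
For $j=3$ this is the interior estimate (2). The other bounds follow by integrating along the segment from $Q$ to $x$.

Each box therefore contributes at most $C\int_\Sigma\omega_\varepsilon\,(\nabla^2u_2)^*\,d\sigma$ to (13). This tends to $0$ by dominated convergence, since $\omega_\varepsilon\le(\nabla u_1)^*$ and $\omega_\varepsilon\to0$ a.e. This proves (12).

Now let $u$ solve $P(k',r')$ with datum $0$, and let $\phi\in C_c^\infty(\Omega)$. Choose $f\in C_c^\infty(\mathbb R^d)$ equal to $\Gamma*\phi$ near $\overline\Omega$, and let $v$ solve $P(k,r)$ with datum $f$. Then $\Delta^2(f-v)=\phi$ in $\Omega$. Applying (12) with $u_k=f-v$ and $u_{k'}=u$ gives $\int_\Omega u\phi=0$. Hence $u=0$. ∎

This completes the proof of Theorem 1.

## 6. The bilinear formulation

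For $f,g\in C_c^\infty(\mathbb R^d)$, Kilty and Shen define
$$\Lambda[f,g]=-\int_\Omega\Delta u_f\,\Delta u_g,$$
where $u_f$ is the solution of $(R)_2$ with datum $f$. This definition presupposes Verchota's theorem [V2] that $(R)_2$ is uniquely solvable. We use that theorem in this section only.

**Corollary 3** ([KS1, Theorem 1.2]). *The two conditions in Theorem 1 are equivalent to*
$$|\Lambda[f,g]|\le C\|J_2f\|_p\|J_1g\|_q\qquad\text{for all }f,g\in C_c^\infty(\mathbb R^d).\tag{15}$$

*Proof.* The bounds in (14) for $j\le2$ do not use the equation, so they apply to $u_f-f$. They show that $\chi_\varepsilon(u_f-f)\to u_f-f$ in $H^2(\Omega)$. Thus $u_f-f\in H_0^2(\Omega)$, and likewise $u_g-g\in H_0^2(\Omega)$. Since $\Delta u_f$ is harmonic and square integrable, it follows that
$$\Lambda[f,g]=-\int_\Omega\Delta u_f\,\Delta g.$$

Assume (15). The form $\Lambda$ is symmetric, and $u_f=f$ for $f\in\mathcal B$. Hence (1) holds both for $(k,r)=(2,p)$ and for $(k,r)=(1,q)$. Proposition B gives existence for both problems, and Proposition C then gives uniqueness for both.

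Conversely, assume that both problems are uniquely solvable. Then (1) holds for $(k,r)=(1,q)$. Construct $b$, $W$, $\Pi$ and $v$ as in (9) and (10), with datum $f$. Both $v$ and $u_f$ solve $P(2,\min(p,2))$, so $v=u_f$. Together with (11), this gives
$$W-\Pi=1_\Omega\,(u_f-f)\quad\text{a.e. in }\mathbb R^d.$$
Multiply by $\Delta^2g$ and integrate. Using $\Gamma*\Delta^2g=g$ and $u_f-f\in H_0^2(\Omega)$, we get
$$\int_{\partial\Omega}b\cdot J_1g\,d\sigma-\int_\Omega\Delta f\,\Delta g=\int_\Omega\Delta(u_f-f)\,\Delta g.$$
Therefore $\Lambda[f,g]=-\int_{\partial\Omega}b\cdot J_1g\,d\sigma$. Since $\|b\|_p\le C\|J_2f\|_p$, this proves (15). ∎
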